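\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cp}{\mathbin{\square}}

\title{A Vizing-type inequality for the domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{domination game}, Dominator and Staller build a dominating set of a graph $G$ by taking turns to add a vertex that dominates something new. Dominator moves first and wants the set to be small, while Staller wants it to be large. Its size under optimal play is denoted by $\gamma_g(G)$. Bre\v{s}ar, Klav\v{z}ar and Rall linked the game to Vizing's conjecture, which would imply that $\gamma_g(G\cp H)>\gamma_g(G)\gamma_g(H)/4$ for all graphs $G$ and $H$. We prove unconditionally the stronger bound $\gamma_g(G\cp H)\geq \gamma_g(G)\gamma_g(H)/3$. We also show that no constant larger than $8/9$ is possible.
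\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma(G)$ be the domination number of a graph $G$, and let $\gamma_g(G)$ and $\gamma_g'(G)$ be the lengths of the optimally played domination game on $G$ when Dominator and Staller, respectively, move first. Vizing's conjecture \cite{vizing} asserts that the Cartesian product of any two graphs satisfies $\gamma(G\cp H)\geq\gamma(G)\gamma(H)$. In the paper that introduced the domination game, Bre\v{s}ar, Klav\v{z}ar and Rall \cite{bkr} proved that
\begin{equation}\label{eq:basic}
\gamma(G)\leq\gamma_g(G)\leq 2\gamma(G)-1
\end{equation}
for every graph $G$, and they drew a connection between the game and Vizing's conjecture. By \eqref{eq:basic}, any two graphs with $\gamma_g(G)\gamma_g(H)\geq 4\gamma_g(G\cp H)$ would be a counterexample to the conjecture. To our knowledge, it has remained open whether such a pair exists.

\begin{question}\label{q:main}
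Is it true that $\gamma_g(G\cp H)>\frac14\gamma_g(G)\gamma_g(H)$ for all graphs $G$ and $H$?
\end{question}

Weaker bounds follow from approximate versions of Vizing's conjecture. Clark and Suen \cite{clarksuen} proved that $\gamma(G\cp H)\geq\gamma(G)\gamma(H)/2$, which together with \eqref{eq:basic} gives the inequality in Question~\ref{q:main} with $1/8$ in place of $1/4$. Steiner \cite{steiner} recently raised their constant from $1/2$ to $(5+\sqrt{73})/24\approx 0.5643$, and a preprint of Aliabadi and Krop \cite{ak} announces the constant $2/3$, which corresponds to $1/6$ in Question~\ref{q:main}.

The constant $1/6$ can also be reached through the Roman domination number $\gamma_R$. Yero and Rodr\'iguez-Vel\'azquez \cite{yero} showed that $\gamma(G\cp H)\geq\gamma(G)\gamma_R(H)/3$, and we will see below that $\gamma_R(H)\geq\gamma_g(H)$. An account of earlier work on Vizing's conjecture and its variants can be found in the survey \cite{survey}.

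We answer Question~\ref{q:main} in the affirmative, with a larger constant than the one that Vizing's conjecture and \eqref{eq:basic} would provide.

\begin{theorem}\label{thm:main}
For all graphs $G$ and $H$, both $\gamma_g(G\cp H)$ and $\gamma_g'(G\cp H)$ are at least $\frac13\gamma_g(G)\gamma_g(H)$.
\end{theorem}

We do not determine the optimal constant. However, we show in Section~\ref{sec:concluding} that it is at most $8/9$, even for connected graphs, so the literal analogue of Vizing's conjecture for the domination game fails by a constant factor.

By \eqref{eq:basic}, Vizing's conjecture predicts that the inequality in Question~\ref{q:main} holds even with the ordinary domination number on the left. Our proof confirms this as well.

\begin{theorem}\label{thm:static}
For all graphs $G$ and $H$, we have $\gamma(G\cp H)>\frac14\gamma_g(G)\gamma_g(H)$.
\end{theorem}

\section{Preliminaries}

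\subsection{Terminology}
All graphs are finite, simple and non-empty. We write $N[u]$ for the closed neighborhood of a vertex $u$, and $N[Z]$ for the union of the closed neighborhoods of the vertices in a set $Z$. The vertices in $N[Z]$ are \emph{dominated} by $Z$. A move in the domination game is \emph{legal} if it dominates a vertex that no earlier move has dominated, and the game ends when no legal move is left.

The graph $G\cp H$ has vertex set $V(G)\times V(H)$, and the closed neighborhood of $(g,h)$ is $(N[g]\times\{h\})\cup(\{g\}\times N[h])$. We say that $(g,h)$ dominates the first of these sets \emph{horizontally} and the second \emph{vertically}. The set $V(G)\times\{h\}$ is called \emph{row $h$}.

A \emph{cell} of a graph $G$ is a non-empty set $C$ such that $C\subseteq N[u]$ for some vertex $u$. Any such $u$ is a \emph{center} of $C$, and it need not belong to $C$. For an integer $k\geq0$, let
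\[
w(k)=2-2^{1-k},
\]
so that $w(0)=0$, $w(1)=1$, $w(2)=3/2$ and $w(k)-w(k-1)=2^{1-k}$ for $k\geq 1$. For $U\subseteq V(G)$, we define
\[
\sigma(U)=\min\Big\{\sum_{C\in\mathcal P}w(|C|)\ :\ \mathcal P\text{ is a partition of $U$ into cells of $G$}\Big\},
\]
where $\sigma(\emptyset)=0$. We abbreviate $\sigma(V(G))$ to $\sigma(G)$, and we call a partition of $V(G)$ that attains this minimum \emph{optimal}.

\begin{observation}\label{obs:sigma}
The following hold for sets of vertices in any graph.
\begin{enumerate}[label=(\roman*)]
\item If $U\subseteq U_1\cup U_2$, then $\sigma(U)\leq\sigma(U_1)+\sigma(U_2)$.
\item $\sigma(U)\leq|U|$.
\item $\sigma(N[Z])\leq2|Z|$, and the inequality is strict if $Z\neq\emptyset$.
\item If $M\subseteq N[Y]\setminus Y$, then $\sigma(Y\cup M)\leq|Y|+|M|/2$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) holds because non-empty subsets of cells are cells and $w$ is increasing. For (ii), partition $U$ into singletons. Part (iii) follows from (i) and the fact that $w(k)<2$ for all $k$. For (iv), assign each vertex of $M$ to one of its neighbors in $Y$. This partitions $Y\cup M$ into $|Y|$ cells, and it remains to note that $w(1+\ell)\leq1+\ell/2$ for every integer $\ell\geq0$.
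\end{proof}

The Roman domination number $\gamma_R(G)$ is the minimum of $2|Z|+|V(G)\setminus N[Z]|$ over all $Z\subseteq V(G)$, so Observation~\ref{obs:sigma} shows that $\sigma(G)\leq\gamma_R(G)$.

\subsection{Reductions}
Our first step is to replace the game domination numbers of the two factors by $\sigma$. We do this with a weighting argument of the kind that Bujt\'as \cite{bujtas} introduced to the domination game, using exponential weights as in the method of Erd\H{o}s and Selfridge \cite{es}.

\begin{lemma}\label{lem:game}
Every graph $G$ satisfies $\gamma_g(G)\leq\sigma(G)$.
\end{lemma}

\begin{proof}
Fix an optimal partition. At any time in the game, a cell of this partition with $j$ undominated vertices holds $w(j)$ points. There are $\sigma(G)$ points at the start and none at the end, so it suffices for Dominator to ensure that the moves remove at least one point each on average.

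On his turn, Dominator picks a cell with the largest number $j$ of undominated vertices and plays a center of it. This move is legal and removes at least $w(j)\geq1$ points, which is enough if it ends the game. Otherwise, Staller's reply dominates a new vertex in a cell that has $j'\leq j$ undominated vertices. She therefore removes at least $2^{1-j'}\geq 2^{1-j}=2-w(j)$ points, and the two moves together remove at least two.
\end{proof}

Both theorems will follow from the next result, in which the players need not alternate.

\begin{proposition}\label{prop:main}
For all graphs $G$ and $H$, there is a rule that selects a legal move in every unfinished position of the domination game on $G\cp H$ and has the following property. Suppose that a sequence of legal moves dominates $G\cp H$, and that it consists of $d$ arbitrary moves and $s$ moves selected by the rule, in any order. Then
\[
\sigma(G)\sigma(H)\leq4d+2s,
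\]
and the inequality is strict if $d>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
Let Staller follow the rule, and suppose that the game lasts $T$ moves. If Dominator starts, then $d=\lceil T/2\rceil>0$ and $s=\lfloor T/2\rfloor$, so Lemma~\ref{lem:game} gives
\[
\gamma_g(G)\gamma_g(H)\leq\sigma(G)\sigma(H)<4d+2s\leq3T+1.
\]
Since the left-hand side is an integer, it is at most $3T$. If Staller starts, then $d\leq s$, and so $\gamma_g(G)\gamma_g(H)\leq4d+2s\leq3T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static} from Proposition~\ref{prop:main}]
The vertices of a minimum dominating set, taken in any order, form a sequence of legal moves. Apply the proposition with $d=\gamma(G\cp H)$ and $s=0$, and then apply Lemma~\ref{lem:game}.
\end{proof}

The rule in Proposition~\ref{prop:main} rests on the following property of optimal partitions.

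\begin{lemma}\label{lem:structure}
Let $C$ and $C'$ be distinct cells of an optimal partition, and let $u$ be a center of $C$. If $C'$ intersects $N[u]$, then $|C'|>|C|$.
\end{lemma}

\begin{proof}
Move a vertex of $C'\cap N[u]$ from $C'$ to $C$, discarding $C'$ if it becomes empty. The result is again a partition into cells, and the sum of the weights changes by $2^{-|C|}-2^{1-|C'|}$. By optimality this is non-negative, so $|C'|-1\geq|C|$.
\end{proof}

\section{Core elements of the proof}

\subsection{Strips and Staller's rule}
Until the end of Section~\ref{sec:detail}, we fix graphs $G$ and $H$, an optimal partition $\mathcal P$ of $V(G)$, and a center $u_C$ for each $C\in\mathcal P$. The set $C\times V(H)$ is called the \emph{strip} of $C$. Staller's rule is as follows.

\begin{quote}
Among the cells $C\in\mathcal P$ whose strip contains an undominated vertex, choose one of maximum size. Choose an undominated vertex $(g,h)$ in its strip and play $(u_C,h)$.
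\end{quote}

This move is legal because it dominates $(g,h)$, and we say that it is \emph{played for $C$}. The point of preferring large cells is that such a move is of no use in any other strip.

\begin{observation}\label{obs:local}
Every vertex that is newly dominated by a move played for $C$ lies in the strip of $C$.
\end{observation}

\begin{proof}
The move only dominates vertices whose first coordinate lies in $N[u_C]$. By Lemma~\ref{lem:structure}, such a vertex lies in the strip of $C$ or in the strip of a strictly larger cell. By the choice of $C$, the strips of all larger cells were fully dominated before the move.
\end{proof}

Now fix a sequence of moves as in Proposition~\ref{prop:main}. Let $X$ be the set of the $d$ arbitrary moves, which we attribute to Dominator. For $C\in\mathcal P$, let $Y_C$ be the set of all $h\in V(H)$ such that $(u_C,h)$ was played for $C$. No vertex can be played twice, so
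\begin{equation}\label{eq:counts}
|X|=d\qquad\text{and}\qquad\sum_{C\in\mathcal P}|Y_C|=s.
\end{equation}
By considering the first move that dominates a given vertex, we obtain the following from Observation~\ref{obs:local}.

\begin{observation}\label{obs:cover}
For each $C\in\mathcal P$, the strip of $C$ is dominated by $X\cup(\{u_C\}\times Y_C)$.
\end{observation}

For $h\in V(H)$, let $X_h=\{g\in V(G):(g,h)\in X\}$. We measure how much of a cell $C$ Dominator has dominated horizontally in row $h$ by
\[
p(C,h)=w(|C|)-w(|C\setminus N[X_h]|).
\]
In the language of Lemma~\ref{lem:game}, this is the number of points that $X_h$ removes from $C$.

\subsection{An overview of the count}
We will estimate the sum of all the numbers $p(C,h)$ from above, row by row, and from below, strip by strip. This follows the double counting scheme of Clark and Suen \cite{clarksuen}, which was adapted to Roman domination in \cite{wu,yero}. They partition $V(G)$ into $\gamma(G)$ cells and project each strip onto $H$. In every row that the projection fails to dominate, the whole cell must be dominated horizontally, and a row with few moves cannot contain many such cells.

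This scheme counts every cell once, whereas a large cell contributes almost $2$ to $\sigma(G)$. To recover the missing factor, we project $S\times V(H)$ for \emph{every} non-empty subset $S$ of a cell $C$, and give the resulting inequality the weight $2^{1-|C|}$. These weights add up to $w(|C|)$. However, the subsets containing any one vertex have total weight only $1$, and the subsets of $C\cap N[X_h]$ have total weight exactly $p(C,h)$. As a result, each move of Dominator is charged at most $2$ in its row and $2$ in its strip. This already gives Theorem~\ref{thm:static}.

To reach the constant $1/3$, we may charge only $2$ for each move of Staller. The difficulty is that a move played for $C$ acts both horizontally and vertically in the strip of $C$ if $u_C\in C$. We deal with this by treating $S$ and $S\cup\{u_C\}$ together. If her vertical domination of a row matters for $S\cup\{u_C\}$, then that row is already being paid for in the inequality for $S$, and Observation~\ref{obs:sigma}(iv) allows us to halve this payment. The general idea of covering the leftover rows more cheaply than one at a time was used, in a different form, by Bre\v{s}ar \cite{bresar} and Steiner \cite{steiner}.

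\section{The count in detail}\label{sec:detail}

\subsection*{Rows}
The upper bound is a consequence of the optimality of $\mathcal P$.

\begin{lemma}\label{lem:row}
For every $h\in V(H)$, we have $\sum_{C\in\mathcal P}p(C,h)\leq2|X_h|$, and the inequality is strict if $X_h\neq\emptyset$.
\end{lemma}

\begin{proof}
The non-empty sets of the form $C\setminus N[X_h]$ partition $V(G)\setminus N[X_h]$ into cells. By Observation~\ref{obs:sigma}(i),
\[
\sum_{C\in\mathcal P}w(|C|)=\sigma(G)\leq\sigma(N[X_h])+\sum_{C\in\mathcal P}w(|C\setminus N[X_h]|).
\]
Thus $\sum_{C}p(C,h)\leq\sigma(N[X_h])$, and the claim follows from Observation~\ref{obs:sigma}(iii).
\end{proof}

\subsection*{Strips}
For $S\subseteq V(G)$, let $x(S)=|X\cap(S\times V(H))|$.

\begin{lemma}\label{lem:strip}
For every $C\in\mathcal P$, we have
\[
w(|C|)\,\sigma(H)\leq2x(C)+2|Y_C|+\sum_{h\in V(H)}p(C,h).
\]
\end{lemma}

\begin{proof}
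Write $k=|C|$, $u=u_C$ and $Y=Y_C$. For each non-empty $S\subseteq C$, define
\begin{align*}
P_S&=\{h\in V(H):S\cap X_h\neq\emptyset\},\\
L_S&=\{h\in V(H):S\subseteq N[X_h]\},\\
c(S)&=2x(S)+|L_S|.
\end{align*}
Since $|P_S|\leq x(S)$, parts (i)--(iii) of Observation~\ref{obs:sigma}, applied in $H$, show that
\begin{equation}\label{eq:cost}
\sigma\big(N[P_S]\cup(L_S\setminus M)\big)\leq c(S)-|M|\qquad\text{for every }M\subseteq L_S.
\end{equation}

We first locate the vertices of $H$ that are not covered by $N[P_S]$ and $L_S$. Let $h\notin N[P_S]\cup L_S$. As $h\notin L_S$, there is a vertex $g\in S$ such that $X$ does not dominate $(g,h)$ horizontally. As $h\notin N[P_S]$, the set $X$ does not dominate $(g,h)$ vertically either. By Observation~\ref{obs:cover}, $(g,h)$ is dominated by $(u,y)$ for some $y\in Y$. This implies $h\in N[y]$, and if $g\neq u$, it implies $h=y$. Hence
\begin{align}
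V(H)&=N[P_S]\cup L_S\cup N[Y]&&\text{for all non-empty }S\subseteq C,\label{eq:cover1}\\
V(H)&=N[P_S]\cup L_S\cup Y&&\text{for all non-empty }S\subseteq C\setminus\{u\}.\label{eq:cover2}
\end{align}

We claim that
\begin{equation}\label{eq:sum}
(2^k-1)\,\sigma(H)\leq\sum_{\emptyset\neq S\subseteq C}c(S)+2^k|Y|.
\end{equation}
Suppose first that $u\notin C$. By \eqref{eq:cover2}, \eqref{eq:cost} and Observation~\ref{obs:sigma}, we have $\sigma(H)\leq c(S)+|Y|$ for each of the $2^k-1$ non-empty subsets $S$ of $C$. Summing these inequalities gives \eqref{eq:sum}.

Suppose now that $u\in C$. Let $S$ be a non-empty subset of $C\setminus\{u\}$, and put
\[
S'=S\cup\{u\}\qquad\text{and}\qquad M=(L_S\cap N[Y])\setminus Y.
\]
By \eqref{eq:cover2}, the sets $N[P_S]\cup(L_S\setminus M)$ and $Y\cup M$ cover $V(H)$. Using \eqref{eq:cost} for the first set and Observation~\ref{obs:sigma}(iv) for the second, we obtain
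\begin{equation}\label{eq:without}
\sigma(H)\leq c(S)+|Y|-|M|/2.
\end{equation}
Next, consider a vertex $h\notin N[P_{S'}]\cup L_{S'}$. By \eqref{eq:cover1} for $S'$, we have $h\in N[Y]$. Since $P_S\subseteq P_{S'}$, we also have $h\notin N[P_S]$, so $h\in L_S\cup Y$ by \eqref{eq:cover2}. Together these show that $h\in Y\cup M$. Thus $N[P_{S'}]\cup L_{S'}$ and $Y\cup M$ cover $V(H)$, and therefore
\begin{equation}\label{eq:with}
\sigma(H)\leq c(S')+|Y|+|M|/2.
\end{equation}
Adding \eqref{eq:without} and \eqref{eq:with} yields
\begin{equation}\label{eq:pair}
2\sigma(H)\leq c(S)+c(S\cup\{u\})+2|Y|.
\end{equation}
The $2^{k-1}-1$ pairs $\{S,S\cup\{u\}\}$ contain every non-empty subset of $C$ exactly once, except for $\{u\}$. For this last set, \eqref{eq:cover1}, \eqref{eq:cost} and Observation~\ref{obs:sigma}(iii) give
\[
\sigma(H)\leq c(\{u\})+2|Y|.
\]
Adding this to the sum of \eqref{eq:pair} over all pairs proves \eqref{eq:sum}.

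It remains to evaluate the sum in \eqref{eq:sum}. Each vertex of $C$ lies in $2^{k-1}$ subsets of $C$, so $\sum_S2x(S)=2^kx(C)$. For $h\in V(H)$, let $t_h=|C\setminus N[X_h]|$. Then $h$ lies in $L_S$ for exactly $2^{k-t_h}-1$ non-empty sets $S\subseteq C$. Multiplying \eqref{eq:sum} by $2^{1-k}$, we get
\[
(2-2^{1-k})\,\sigma(H)\leq2x(C)+2|Y|+\sum_{h\in V(H)}\big(2^{1-t_h}-2^{1-k}\big).
\]
This is the desired inequality, as $2^{1-t_h}-2^{1-k}=w(k)-w(t_h)=p(C,h)$.
\end{proof}

\subsection*{Combining the two estimates}
We can now complete the argument.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The strips partition $V(G\cp H)$, and so do the rows. Hence $\sum_Cx(C)=\sum_h|X_h|=d$. Summing Lemma~\ref{lem:strip} over all $C\in\mathcal P$ and then using \eqref{eq:counts} and Lemma~\ref{lem:row}, we find that
\[
\sigma(G)\sigma(H)\leq2d+2s+\sum_{h\in V(H)}\sum_{C\in\mathcal P}p(C,h)\leq2d+2s+\sum_{h\in V(H)}2|X_h|=4d+2s.
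\]
If $d>0$, then some $X_h$ is non-empty and the second inequality is strict.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{How large can the constants be?}
The following construction limits how far Theorems~\ref{thm:main} and~\ref{thm:static} can be improved.

\begin{proposition}\label{prop:example}
For every $\varepsilon>0$, there are connected graphs $G$ and $H$ such that
\[
\gamma(G\cp H)\leq\Big(\frac49+\varepsilon\Big)\gamma_g(G)\gamma_g(H)
\qquad\text{and}\qquad
\gamma_g(G\cp H)\leq\Big(\frac89+\varepsilon\Big)\gamma_g(G)\gamma_g(H).
\]
\end{proposition}

\begin{proof}
Given a graph $F$, we form a connected graph $F^+$ by attaching a new neighbor $v'$ to each vertex $v$ of $F$ and then joining all new vertices to each other. We call the vertices of $F$ \emph{old}. Note that $v'$ dominates only one old vertex, and that no vertex of $F^+$ dominates old vertices from two different components of $F$. For $r\geq2$, let
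\[
G=(rK_{2,r+1})^+\qquad\text{and}\qquad H=(2r^2K_2)^+,
\]
where $mF$ denotes the disjoint union of $m$ copies of $F$.

We first show that $\gamma_g(G)\geq3r-1$. In each of her first $r-1$ turns, Staller plays $v'$ for an undominated vertex $v$ on the large side of some copy of $K_{2,r+1}$. This is possible because Dominator has made at most $r-1$ moves at that point, so there is a copy in which he has dominated nothing, and Staller has dominated at most $r-2$ of its vertices. In every copy, these $r-1$ moves miss both vertices of the small side and at least two vertices of the large side. No single vertex of $G$ dominates four such vertices, so the game has at least $2r$ other moves.

Similarly, $\gamma_g(H)\geq3r^2$. Before each of Staller's first $r^2$ turns, fewer than $2r^2$ moves have been made. Hence some copy $xy$ of $K_2$ has both vertices undominated, and she plays $x'$. These $r^2$ moves miss a vertex in every copy of $K_2$, so the game has at least $2r^2$ other moves.

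Finally, we construct a dominating set of $G\cp H$. If $g$ and $h$ are new vertices of $G$ and $H$, then $(\{g\}\times V(H))\cup(V(G)\times\{h\})$ dominates every vertex that has a new coordinate. The remaining vertices form $2r^3$ copies of $K_{2,r+1}\cp K_2$. Each copy is dominated by the two vertices $(a,x)$ and $(b,y)$, where $\{a,b\}$ is the small side of $K_{2,r+1}$ and $xy$ is the edge of $K_2$. Thus
\[
\gamma(G\cp H)\leq4r^3+|V(G)|+|V(H)|=4r^3+10r^2+6r,
\]
whereas $\gamma_g(G)\gamma_g(H)\geq9r^3-3r^2$. By \eqref{eq:basic}, both claims hold once $r$ is large enough.
\end{proof}

The best constant in Theorem~\ref{thm:main} therefore lies between $1/3$ and $8/9$ for the Dominator-start game, and the best constant in Theorem~\ref{thm:static} lies between $1/4$ and $4/9$. In particular, the Clark--Suen inequality becomes false if $\gamma$ is replaced by $\gamma_g$ only for the factors. We do not know what happens if it is replaced on both sides.

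\begin{question}
Is it true that $\gamma_g(G\cp H)\geq\frac12\gamma_g(G)\gamma_g(H)$ for all graphs $G$ and $H$?
\end{question}

Staller's rule leaves the choice of the row entirely free, and a more careful choice may well give a better bound than $1/3$.

\subsection{Relation to Vizing's conjecture}
Our results do not improve the general constant in Vizing's conjecture, but they come close to the conjectured bound when Staller can prolong the game on both factors. For instance, if $G$ and $H$ both attain the upper bound in \eqref{eq:basic}, then Theorem~\ref{thm:static} gives
\[
\gamma(G\cp H)>\big(\gamma(G)-\tfrac12\big)\big(\gamma(H)-\tfrac12\big).
\]
We end with a statement that lies between Vizing's conjecture and the inequality in Question~\ref{q:main}.

\begin{question}
Is it true that $\gamma_g(G\cp H)\geq\gamma(G)\gamma(H)$ for all graphs $G$ and $H$?
\end{question}

By Theorem~\ref{thm:main}, this holds whenever $\gamma_g(G)\gamma_g(H)\geq3\gamma(G)\gamma(H)$. Since $\gamma_g\leq\sigma\leq\gamma_R$, a proof for all graphs would strengthen Wu's theorem \cite{wu} that $\gamma_R(G\cp H)\geq\gamma(G)\gamma(H)$.

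\end{document}
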